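\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title[Radial wave maps into Cartan--Hadamard manifolds]{Blow-up and a sharp energy threshold for radial $2d$ wave maps into Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a radial wave map from $\R^{1+2}$ into a complete manifold of nonpositive curvature, with no assumption of bounded geometry. We prove that it can blow up in finite time. This happens at arbitrarily small energy for a simply connected surface of curvature at most $-1$. If the curvature is asymptotically bounded below by $-\kappa^2$ times the squared distance to a point, we show that a singularity must concentrate energy at least $2\pi/\kappa$, and that this constant is optimal. In particular, subquadratic growth of the curvature gives global regularity for all radial data, while quadratic growth does not. We also construct radial blow-up solutions with closed targets in every dimension $d\ge3$.
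\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and setting}

Let $N$ be a smooth, connected, complete Riemannian manifold. We study the Cauchy problem for wave maps $\phi:\R^{1+d}\to N$ that depend only on $t$ and $r=|x|$, that is,
\begin{equation}\label{wm}
D_t\phi_t-D_r\phi_r-\frac{d-1}{r}\phi_r=0,\qquad (\phi,\phi_t)|_{t=0}=(\phi_0,\phi_1).
\end{equation}
Here $D$ is the pull-back of the Levi-Civita connection. We call the data \emph{admissible} if they are smooth and radial on $\R^d$, with $\phi_0$ constant and $\phi_1=0$ outside a ball. Such data have a unique smooth solution on a maximal interval $[0,T_+)$, and it obeys finite speed of propagation, see \cite{SS}. We call this solution admissible as well.

Except in Theorem~\ref{high} and its proof, we take $d=2$. The conserved energy
\[
E(\phi)=\int_{\R^2}e\,dx,\qquad e=\tfrac12\big(|\phi_t|^2+|\phi_r|^2\big),
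\]
is then invariant under scaling. We write
\[
m(t,r)=\int_0^r e(t,r')\,r'\,dr'
\]
for the local energy divided by $2\pi$. If $T_+<\infty$, the energy in the backward light cone decreases to a limit
\[
E_{\mathrm{conc}}(\phi)=2\pi\lim_{t\to T_+}m(t,T_+-t),
\]
which we call the concentrated energy.

Christodoulou and Tahvildar-Zadeh \cite{CTZ} proved that $T_+=\infty$ for a class of targets that includes hyperbolic space. Their hypotheses involve convexity of geodesic spheres together with uniform bounds on the geometry. Struwe \cite{St} proved that $T_+=\infty$ for every closed target. Thus harmonic spheres, which cause blow-up of equivariant maps \cite{KST,RS,RR}, play no role in the radial class.

Without symmetry, Tataru \cite{Ta} proved global regularity at small energy for targets that admit a uniform isometric embedding. Large data were treated by Tao \cite{Tao1} for hyperbolic spaces and by Krieger and Schlag \cite{KS} for the hyperbolic plane. Sterbenz and Tataru \cite{ST} showed, for compact targets, that a singularity must produce a nontrivial harmonic map of finite energy. This excludes blow-up when the curvature is nonpositive. Blow-up with a negatively curved target is known in high dimensions \cite{CST,DG}, where the equation is supercritical.

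Each of these regularity theorems assumes uniform control of the target at infinity. To our knowledge it has remained open, even for radial maps of small energy, whether completeness and negative curvature alone prevent blow-up in two dimensions. We show that they do not, and we determine how fast the curvature may grow.

\subsection{Main results}

We begin with the failure of global regularity. The letter $K$ denotes sectional curvature.

\begin{thm}[Blow-up at small energy]\label{neg}
There is a smooth complete metric on $N=\R^2$ with $K\le-1$ and the following property. For every $\eta>0$ there is an admissible solution with $E(\phi)<\eta$ and $T_+<\infty$. The point $\phi(t,0)$ leaves every compact set as $t\to T_+$, and $E_{\mathrm{conc}}(\phi)=0$.
\end{thm}

Now let $N$ be any complete manifold with $K\le0$, and fix $o\in N$. Define $\kappa(N)\in[0,\infty]$ as the infimum of those $\kappa>0$ for which there is a constant $C_0\ge0$ with
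\begin{equation}\label{curv}
K\ge-\big(\kappa\dist(p,o)+C_0\big)^2\qquad\text{at every }p\in N.
\end{equation}
The infimum of the empty set is $\infty$.

\begin{thm}[Energy threshold]\label{thresh}
Let $N$ be complete, of any dimension, with $K\le0$ and $\kappa(N)<\infty$. If an admissible solution has $T_+<\infty$, then
\[
\kappa(N)\,E_{\mathrm{conc}}(\phi)\ge2\pi .
\]
In particular, admissible solutions with $\kappa(N)E(\phi)<2\pi$ are global. If $\kappa(N)=0$, all admissible solutions are global.
\end{thm}

\begin{thm}[Sharpness of the threshold]\label{sharp}
For every $\eta>0$ there is a smooth complete metric on $N=\R^2$ with
\[
-(1+\eta)\dist(\cdot,0)^2\le K\le0,
\]
and an admissible solution with $E(\phi)<2\pi+\eta$, $T_+<\infty$ and $E_{\mathrm{conc}}(\phi)=2\pi$.
\end{thm}

Multiplying the metric by a constant leaves $\kappa(N)E(\phi)$ unchanged. The constant $2\pi$ in Theorem~\ref{thresh} is therefore optimal for every value of $\kappa(N)\in(0,\infty)$.

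The same method shows that Struwe's theorem has no analogue in higher dimensions.

\begin{thm}[Closed targets in higher dimensions]\label{high}
Let $d\ge3$. Every closed surface carries a smooth metric for which some admissible solution of \eqref{wm} has $T_+<\infty$.
\end{thm}

\begin{rem}
Theorem~\ref{thresh} is proved only for radial maps. The targets in the other three theorems are built for the purpose, and we make no claim about the stability of the solutions.
\end{rem}

\subsection{Remarks on the proofs}

The proof of Theorem~\ref{thresh} has two ingredients.
\begin{itemize}
\item[(1)] The kinetic energy, and the energy in the self-similar region of the cone, are summable over dyadic scales, whatever the target.
\item[(2)] Below the threshold, these two quantities control all the energy in the cone, with a loss that is linear in the number of scales.
\end{itemize}
The first is a quantitative form of the non-concentration results in \cite{CTZ,STZ}. We derive it from a variant of the weighted multiplier in \cite{Gr,ST}, with the exponent $1/2$ lowered to $1/4$. The second combines a logarithmic virial identity with Hessian comparison. The loss in (2) is affordable because the harmonic series diverges.

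The threshold is that of Moser's inequality \cite{Mo} for the weight $\exp(\kappa\dist^2)$, which is the rate at which squared Jacobi fields can grow. A similar threshold appears for semilinear waves in \cite{IMM}.

For the examples, we choose the function $m$ first. It determines a conserved stress-energy tensor, hence a pull-back metric, and we take that metric as the target. Prescribing the stress-energy tensor before the nonlinearity is a strategy used by Tao \cite{Tao2} for supercritical wave systems. Here the work lies in making the target complete and controlling its curvature. Near the axis our solutions are modeled on the wave map $(t,r)\mapsto(2t,1+r^2)$ into the hyperbolic upper half-plane. Its energy diverges logarithmically, and it is joined to the exterior by a long neck.

Section~\ref{prelim} collects preliminaries. We prove (1) in Section~\ref{selfsim} and Theorem~\ref{thresh} in Section~\ref{sec:thresh}. Theorems~\ref{neg}, \ref{sharp} and \ref{high} are proved in Sections~\ref{sec:neg}, \ref{sec:sharp} and \ref{sec:high}.

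\subsection{Notation}

Throughout, $s=\log(1/r)$. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$.

\section{Preliminaries}\label{prelim}

\subsection{Conservation laws}

Let $\phi$ be any smooth radial map, let $\mathcal T$ be the left side of the equation in \eqref{wm}, and put $F=\ang{\phi_t,\phi_r}$. Differentiation gives
\begin{equation}\label{cons}
\begin{split}
\p_t(r^{d-1}e)-\p_r(r^{d-1}F)&=r^{d-1}\ang{\mathcal T,\phi_t},\\
\p_t(r^{d-1}F)-\p_r(r^{d-1}e)-\tfrac{d-1}{2}r^{d-2}\big(|\phi_r|^2-|\phi_t|^2\big)&=r^{d-1}\ang{\mathcal T,\phi_r}.
\end{split}
\end{equation}
To a function $m(t,r)$ we associate the symmetric tensor
\begin{equation}\label{gm}
\gamma[m]=\frac{m_r(dt^2+dr^2)+2m_t\,dt\,dr}{r^{d-1}}+\frac{m_{rr}-m_{tt}}{(d-1)r^{d-2}}\,(dt^2-dr^2).
\end{equation}
The next lemma is an instance of the observation of Baird and Eells \cite{BE} that a submersion with conserved stress-energy tensor is harmonic.

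\begin{lem}\label{design}
Let $\Omega\subset\{(t,r):r>0\}$ be open and let $m\in C^\infty(\Omega)$.
\begin{itemize}
\item[(i)] If a wave map $\phi$ satisfies $m_r=r^{d-1}e$ and $m_t=r^{d-1}F$ on $\Omega$, then its pull-back metric is $\gamma[m]$.
\item[(ii)] If $\gamma[m]$ is positive definite, then the identity map into $(\Omega,\gamma[m])$ is a radial wave map, and $m_r=r^{d-1}e$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), solve the second identity in \eqref{cons} for $|\phi_r|^2-|\phi_t|^2$. In (ii), the left sides of \eqref{cons} vanish by \eqref{gm}. Since $\phi_t$ and $\phi_r$ span the tangent plane, $\mathcal T=0$.
\end{proof}

For $d=2$ we will use \eqref{gm} in the variables $s$ and $z=r^2$:
\begin{align}
\gamma[m]&=(r^{-2}m_{ss}-m_{tt})\,dt^2-2m_t\,dt\,ds+(r^2m_{tt}-2m_s-m_{ss})\,ds^2,\label{gs}\\
\gamma[m]&=\big(4(zm_z)_z-m_{tt}\big)\,dt^2+\frac{m_t}{z}\,dt\,dz+\Big(\frac{m_{tt}}{4z}-m_{zz}\Big)dz^2.\label{gz}
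\end{align}
If $m$ is smooth in $(t,z)$ and vanishes at $z=0$, then \eqref{gz} is smooth across $z=0$. If it is also positive definite, then $(t,x)\mapsto(t,|x|^2)$ is a smooth wave map up to and including the axis, and $m$ is its local energy.

\subsection{Continuation and truncation}

The Cauchy--Schwarz inequality gives
\begin{equation}\label{radial}
\dist\big(\phi(t,r),\phi(t,R)\big)^2\le2m(t,R)\log(R/r),\qquad 0<r<R.
\end{equation}
Along an incoming ray $r\mapsto(t_1-r,r)$, the first identity in \eqref{cons} gives $\frac{d}{dr}m=\frac r2|\frac d{dr}\phi|^2$. Hence
\begin{equation}\label{ray}
\dist\big(\phi(t_1-r,r),\phi(t_1-R,R)\big)^2\le2\big[m(t_1-R,R)-m(t_1-r,r)\big]\log(R/r).
\end{equation}

\begin{thm}[{\cite{St}}]\label{struwe}
If $d=2$ and $N$ is compact without boundary, then smooth radial data have a unique global smooth solution.
\end{thm}

\begin{lem}\label{cont}
Let $N$ be complete. An admissible solution with $T_+<\infty$ has unbounded image.
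\end{lem}

\begin{proof}
A bounded image has compact closure. By doubling, a neighborhood of this closure embeds isometrically in a closed manifold of the same dimension. The global solution given by Theorem~\ref{struwe} agrees with $\phi$ before $T_+$. It stays in that neighborhood slightly beyond $T_+$, which contradicts maximality.
\end{proof}

\begin{lem}\label{trunc}
Let $N$ be complete and let $\phi$ be a smooth radial wave map on $[t_0,T)\times\{r<r_0\}$. Suppose that $\phi(t,0)$ leaves every compact set as $t\to T$, and that
\[
\tau\sup_{2\tau\le r\le3\tau}|\nabla_{t,r}\phi(T-\tau,r)|\to0\qquad\text{as }\tau\to0.
\]
Then for small $\tau$ there is an admissible solution, starting at time $T-\tau$, which blows up at time $T$ and equals $\phi$ for $r\le\tau+T-t$. Its energy is $2\pi m(T-\tau,2\tau)+o(1)$ as $\tau\to0$.
\end{lem}

\begin{proof}
Choose a smooth $\theta(r)$ with $0\le\theta'\le1$, equal to $r$ for $r\le2\tau$ and constant for $r\ge3\tau$. Take the data $\phi(T-\tau,\theta(r))$ and $\theta'(r)\phi_t(T-\tau,\theta(r))$. They have the stated energy. The solution equals $\phi$ in the stated region by finite speed of propagation. On any interval $[T-\tau,T')$ of existence with $T'<T$, it is bounded by \eqref{radial}. By Lemma~\ref{cont} it exists up to time $T$.
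\end{proof}

\section{The self-similar region}\label{selfsim}

In this section $N$ is arbitrary. Let $\phi$ be smooth in a backward cone with vertex $(t_1,0)$. Put
\[
\tau=t_1-t,\qquad u=\tau-r,\qquad v=\tau+r,\qquad a=(v/u)^{1/4}.
\]
The null energy densities $P=r|\phi_u|^2$ and $Q=r|\phi_v|^2$ satisfy $P+Q=re$. We define
\begin{align*}
I(\tau)&=\int_0^\tau(P+Q)\,dr=m(t_1-\tau,\tau),\\
\E(\tau)&=I(\tau)+\int_0^\tau(aP+a^{-1}Q)\,dr,\\
\mathcal D(\tau)&=\int_0^\tau\Big(|\phi_t|^2+\frac{r^2}{\tau^2}|\phi_r|^2\Big)r\,dr+\int_{\tau/2}^\tau aP\,dr.
\end{align*}
These are finite, since $a$ is integrable in $r$. Moreover
\begin{equation}\label{compare}
I\le\E\lesssim I+\mathcal D.
\end{equation}

\begin{prop}\label{mono}
There is an absolute constant $c>0$ such that
\[
\E(\tau_2)-\E(\tau_1)\ge c\int_{\tau_1}^{\tau_2}\mathcal D(\tau)\,\frac{d\tau}{\tau}\qquad\text{for }0<\tau_1<\tau_2.
\]
\end{prop}

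\begin{proof}
The equation reads $4rD_u\phi_v=\phi_v-\phi_u$. It follows that
\[
\p_vP=-\p_uQ=\tfrac12\ang{\phi_u,\phi_v}.
\]
With $\vartheta=2/(a+a^{-1})\in(0,1]$ we obtain
\begin{equation}\label{bulk}
\begin{split}
\p_v(aP)+\p_u(a^{-1}Q)=\frac{r}{4\sqrt{uv}}\Big[&\vartheta\,\big|a^{-1/2}\phi_u+a^{1/2}\phi_v\big|^2\\
&+(1-\vartheta)\big(a^{-1}|\phi_u|^2+a|\phi_v|^2\big)\Big].
\end{split}
\end{equation}

For $r\le\tau/2$ we have $\vartheta\asymp1$, $1-\vartheta\asymp r^2/\tau^2$, and
\[
a^{-1/2}\phi_u+a^{1/2}\phi_v=-\phi_t+O\big(r\tau^{-1}|\nabla_{t,r}\phi|\big).
\]
So \eqref{bulk} is at least $c\,r\tau^{-1}(|\phi_t|^2+r^2\tau^{-2}|\phi_r|^2)$ there. For $r\ge\tau/2$ we have $1-\vartheta\gtrsim1$, and \eqref{bulk} is at least
\[
c\Big(\frac{aP}{v}+\frac{Q}{u^{3/4}v^{1/4}}\Big)\gtrsim\frac{aP+Q}{\tau}.
\]

Integrate \eqref{bulk} over $\tau_1\le\tau\le\tau_2$, $0\le r\le\tau-\e$. The axis contributes nothing. The contribution of $u=\e$ is an integral of $a^{-1}Q$, which tends to zero with $\e$. This proves the inequality for $\E-I$, and $I$ is nondecreasing.
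\end{proof}

\section{Proof of Theorem~\ref{thresh}}\label{sec:thresh}

Suppose that $T_+<\infty$ and $\kappa(N)E_{\mathrm{conc}}(\phi)<2\pi$. Translate time so that $T_+=0$. We can choose $\kappa$ and $C_0$ as in \eqref{curv}, and a time $t_0<0$, such that
\begin{equation}\label{sub}
\kappa I_*<1,\qquad I_*:=m(t_0,|t_0|).
\end{equation}
Lifting $\phi$ to the universal cover preserves \eqref{curv}, because the covering map does not increase distances. So we may assume that $N$ is a Cartan--Hadamard manifold.

Fix a vertex $(t_1,0)$ with $t_0/2\le t_1<0$, and use the notation of Section~\ref{selfsim}. For $n\ge0$ set
\begin{gather*}
\tau_n=8^{-n}(t_1-t_0),\qquad I_n=I(\tau_n)\le I_*,\qquad \E_n=\E(\tau_n),\\
p_n=\phi(t_1-\tau_n,\tau_n),\qquad k_n=\kappa\dist(p_n,o)+C_0.
\end{gather*}
Constants in this section do not depend on $n$ or $t_1$.

\begin{prop}\label{step}
Under \eqref{curv} and \eqref{sub},
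\[
\E_n\lesssim(1+k_n^2\E_n)(\E_n-\E_{n+1})\qquad\text{for all }n\ge0.
\]
\end{prop}

We first deduce the theorem from this estimate.

\subsection{Proposition~\ref{step} implies Theorem~\ref{thresh}}

\textbf{Step 1: Decay in each cone.} Since $\phi$ is smooth at time $t_0$, we have $\E_0+k_0\lesssim1$. By \eqref{ray},
\begin{equation}\label{pn}
\dist(p_n,p_{n+1})\lesssim(I_n-I_{n+1})^{1/2}.
\end{equation}
The Cauchy--Schwarz inequality gives $k_n^2\lesssim n+1$. Proposition~\ref{step} then yields $c\in(0,1)$ with
\[
\E_n-\E_{n+1}\ge c\min\Big(\E_n,\frac1{n+1}\Big).
\]
Choose $n_0$ so that $1-c\le(n+1)/(n+2)$ for $n\ge n_0$. Since $\sum1/(n+1)=\infty$ and $\E_0\lesssim1$, there is $n_1\ge n_0$, bounded independently of $t_1$, with $\E_{n_1}\le1/(n_1+1)$. By induction, $\E_n\le1/(n+1)$ and $\E_{n+1}\le(1-c)\E_n$ for all $n\ge n_1$.

Thus $I_n\le\E_n\lesssim(1-c)^n$. By \eqref{pn} and \eqref{ray}, $\phi$ is bounded on the ray $t+r=t_1$, $t\ge t_0$, uniformly in $t_1$. In other words, $\phi$ is bounded on
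\[
U=\{t\ge t_0,\ t_0/2\le t+r<0\}.
\]

\textbf{Step 2: The exterior region.} Let $t_0/2\le t<0$. If $r<|t|$, then $(t,r)\in U$. If $|t|\le r\le|t_0|/2$, follow the incoming ray from $(t,r)$ back to time $-2r$, and then move along that time slice to $(-2r,r)\in U$. The radius stays in $[r,3r]$, so by \eqref{ray} and \eqref{radial} the map moves a distance $O(E(\phi)^{1/2})$. If $r\ge|t_0|/2$, we use \eqref{radial} and the fact that $\phi$ is constant for large $r$.

Hence $\phi$ has bounded image, contradicting Lemma~\ref{cont}.\qed

\subsection{Proof of Proposition~\ref{step}}

Rescale the domain so that $\tau_{n+1}=1$ and $\tau_n=8$. We work in $1\le\tau\le8$, $0<r\le1$. Put
\[
f=\tfrac12\dist(\cdot,p_n)^2,\qquad\rho=\dist(\phi,p_n).
\]
The function $f$ is smooth on $N$, and $|\nabla f(\phi)|=\rho$.

\textbf{Step 1: The Hessian of $f$.} By \eqref{ray} and \eqref{radial},
\begin{equation}\label{rho}
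\rho\le\sqrt{2I_ns}+C\sqrt{I_n}.
\end{equation}
On the geodesic from $p_n$ to $\phi$, the curvature lies between $-k^2$ and $0$, where $k=k_n+\kappa\rho$. By Hessian comparison, at the point $\phi$,
\[
1\le\nabla^2f\le k\rho\coth(k\rho)\le1+k_n\rho+\kappa\rho^2
\]
as quadratic forms. For any $\beta>0$, \eqref{rho} gives
\[
k_n\rho\le\beta s+C_\beta(1+k_n^2I_n),\qquad\kappa\rho^2\le(2\kappa I_*+\beta)s+C_\beta.
\]
By \eqref{sub} we can choose $\beta$ so that $b:=1/(2\kappa I_*+2\beta)>1/2$. Then
\begin{equation}\label{hess}
b\le b\,\nabla^2f\le s+C(1+k_n^2I_n).
\end{equation}

\textbf{Step 2: The virial identity.} Let $0\le\chi(r)\le1$ be a smooth cutoff, equal to $1$ for $r\le1/2$ and to $0$ for $r\ge1$. From \eqref{cons} and \eqref{wm},
\begin{align*}
\frac d{dt}\int\chi\,rsF\,r\,dr&=\int\chi\big(e-s|\phi_t|^2\big)r\,dr-\int\chi'\,rs\,e\,r\,dr,\\
\frac d{dt}\int\chi\ang{\nabla f,\phi_t}\,r\,dr&=\int\chi\big(\nabla^2f(\phi_t,\phi_t)-\nabla^2f(\phi_r,\phi_r)\big)r\,dr-\int\chi'\ang{\nabla f,\phi_r}\,r\,dr.
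\end{align*}
Set
\[
J=\int\chi\big(rsF+b\ang{\nabla f,\phi_t}\big)r\,dr.
\]
By \eqref{rho}, $|J|\lesssim\sqrt{I_n\mathcal D}$. When we apply \eqref{hess} to $dJ/dt$, the terms $s|\phi_t|^2$ cancel. We are left with
\[
\frac{dJ}{dt}\le-\Big(b-\frac12\Big)\int\chi|\phi_r|^2r\,dr+C(1+k_n^2I_n)\mathcal D+C\sqrt{I_n\mathcal D}.
\]

\textbf{Step 3: Averaging in time.} By \eqref{compare}, $\E\lesssim\int\chi|\phi_r|^2r\,dr+\mathcal D$ for $1\le\tau\le8$. Put $\Delta=\E_n-\E_{n+1}$. Proposition~\ref{mono} gives $\int_1^8\mathcal D\,d\tau\lesssim\Delta$, and also $\E\ge\E_{n+1}$ on this interval.

Integrate the inequality of Step 2 against a fixed nonnegative bump function supported in $1<\tau<8$, and move the time derivative onto the bump. Since $I_n\le\E_n$, we get
\[
\E_{n+1}\lesssim(1+k_n^2\E_n)\Delta+\sqrt{\E_n\Delta}.
\]
Add $\Delta$ to both sides and absorb the last term. This proves Proposition~\ref{step}.\qed

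\section{Blow-up at small energy}\label{sec:neg}

We start with two lemmas that serve for both Theorem~\ref{neg} and Theorem~\ref{sharp}. They involve a large positive function $M(t)$.

A function is \emph{tame} if it and each of its partial derivatives is $O(M^C)$, with constants depending on the order of the derivative. It is \emph{negligible} if it and each of its partial derivatives is $O(M^{-k})$ for every $k$. We assume that $M$ itself is tame. In each construction a parameter makes $\inf M$ as large as we wish, and all constants are independent of that parameter. The notation $o(1)$ refers to $\inf M\to\infty$ and is uniform over the region in question.

\subsection{The curvature of a nearly diagonal metric}

\begin{lem}\label{gauss}
In coordinates $(S,t)$, let $\gamma=B^2dS^2+g^2dt^2+R$ with $B>0$ and $g\ge1$. Suppose that $B$, $1/B$ and $\nabla\log g$ are tame. Suppose also that $B_t/g$ and the coefficients of $R$ in the coframe $(dS,g\,dt)$ are negligible. Then $\gamma=(1+o(1))(B^2dS^2+g^2dt^2)$ as a quadratic form, and
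\[
K=-\frac1{Bg}\Big(\frac{g_S}{B}\Big)_S+O(M^{-k})\qquad\text{for every }k.
\]
If $B\equiv1$, the error at a point is at most $CM^C$ times the size of the $2$-jet of the coefficients of $R$ at that point.
\end{lem}

\begin{proof}
When $R=0$, the curvature is $-(Bg)^{-1}[(g_S/B)_S+(B_t/g)_t]$. At a given point, multiply the coordinate $t$ by the value of $g$ there. In the new coordinates, the $2$-jet of the diagonal metric and its inverse matrix are $O(M^C)$ at that point. The curvature is a polynomial in these quantities, and the claims follow.
\end{proof}

We will combine this with the following identity. If $g^2=\sum_ie^{2\ell_i}$, then
\begin{equation}\label{sum}
\frac{g_{SS}}g=2\,\overline{\ell_S^2}-\big(\overline{\ell_S}\big)^2+\overline{\ell_{SS}},
\end{equation}
where a bar denotes the average over $i$ with weights $e^{2\ell_i}/g^2$.

\subsection{The metric near the axis}

Put $\lambda=e^{-M}$. For $z>-\lambda^2$ define
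\begin{equation}\label{S}
S=-\tfrac12\log(\lambda^2+z).
\end{equation}
The axis $z=0$ is the curve $S=M$. The region $S>M$ will be a part of the target which the map does not visit.

\begin{lem}\label{cap}
Let $\mu(t,S)$ be smooth for $S\ge S_0(t)$, where $M/10\le S_0\le M/2$. Suppose that $\mu_S$ is tame and $\mu(t,M(t))=0$. Define $B,g>0$ by
\begin{equation}\label{Bg}
B^2=-2\mu_S-\mu_{SS},\qquad g^2=B^2e^{4S-2M}+\mu_{SS}e^{2S},
\end{equation}
assuming that the right sides are positive. Suppose that $1/B$ and $\nabla\log g$ are tame, and that $g\ge e^{cM}$ for some $c>0$.

Let $m(t,z)=\mu(t,S)$. Then the tensor \eqref{gz} is smooth, and it satisfies the hypotheses of Lemma~\ref{gauss} with these $B$ and $g$.
\end{lem}

\begin{proof}
Let $w=e^{2(S-M)}$, so that $z=e^{-2S}(1-w)$. Set
\[
\omega=dS-M_tw\,dt,\qquad X=\p_t+M_tw\,\p_S .
\]
Then $dz=-2e^{-2S}\omega$, and $X$ is the time derivative at fixed $z$. Define
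\[
q=\frac{X\mu}{1-w},\qquad q_1=Xq+2M_twq.
\]
Substitution in \eqref{gz} gives
\begin{equation}\label{exact}
\gamma[m]=B^2\omega^2+g^2dt^2-(1-w)q_1\,dt^2-2q\,dt\,\omega+e^{-2S}q_1\,\omega^2.
\end{equation}

The function $X\mu$ vanishes at $S=M$. Since $\mu=\int_M^S\mu_S$, the function $\mu_t$ and its derivatives are $O(M^C(1+|S-M|))$. It follows that $q$ is tame, and hence so is $q_1/(1+w)$. Moreover,
\[
\frac{1+w}{g}\le e^{-cM}+\frac\lambda B,\qquad e^{-2S}(1+w)=e^{-2S}+\lambda^2.
\]
Both functions have tame logarithmic derivatives, so both are negligible. Therefore \eqref{exact} differs from $B^2dS^2+g^2dt^2$ by a tensor with negligible coefficients in the coframe $(dS,g\,dt)$. Finally, $B_t/g$ is negligible.
\end{proof}

\subsection{Proof of Theorem~\ref{neg}}

Let $M(t)=M_0+t^{-2}$ for $t\ne0$. Fix a smooth convex function $\Phi$ on $(0,\infty)$ such that
\[
\Phi(y)=1/y\ \text{ for }y\le\tfrac14,\qquad\Phi(1)=0,\qquad\Phi''>0\ \text{ on }(0,1],
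\]
and such that $\Phi$ is affine with negative slope for large $y$. We choose a large constant $s_0$ first, and then take $M_0$ large.

\textbf{Step 1: The inner region.} For $t\ne0$ and $S\ge M/10$, put
\[
\mu(t,S)=M^{-1}\Phi(S/M).
\]
In \eqref{Bg} we have $B\asymp1/M$, and the $S$-derivatives of $\log B$ are $O(1/M)$.

For $S\le M$, we have $\mu_{SS}\asymp M^{-3}$. The two terms of $g^2$ then have the form $e^{2\ell_i}$, where $\ell_1$ and $\ell_2$ have $S$-derivatives $2+o(1)$ and $1+o(1)$, and second $S$-derivatives $o(1)$. For $S\ge M$, the ratio of the second term to the first is $O(1/M)$, together with its $S$-derivatives.

Lemma~\ref{cap} therefore applies. By Lemma~\ref{gauss} and \eqref{sum},
\begin{equation}\label{Kneg}
-K\ge(1-o(1))B^{-2}\gtrsim M^2.
\end{equation}

\textbf{Step 2: The outer region.} For $s_0\le s\le M/8$, put $m=1/s$. At $t=0$ we use this definition for all $s\ge s_0$. By \eqref{gs},
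\begin{equation}\label{outer}
\gamma[m]=2(s^{-2}-s^{-3})\,ds^2+2s^{-3}e^{2s}\,dt^2.
\end{equation}
Its curvature is $-\frac12s^2(1+O(1/s))$, which is at most $-2$ when $s_0$ is large.

On the strip $M/8\le s\le M/8+1$, interpolate between $1/s$ and $\mu=1/S$ with a fixed cutoff function of $s-M/8$. The two functions differ by $\lambda^2r^{-2}$ times a tame function, and $r^{-2}\asymp e^{M/4}$ here. By \eqref{gs}, the interpolation changes the metric of Step 1 by a negligible tensor. So \eqref{Kneg} holds on the strip as well.

\textbf{Step 3: The target.} With the same cutoff, interpolate between $s$ and $S$ to obtain a coordinate $\sigma$. Since $M\to\infty$ as $t\to0$, we have a smooth metric on the half-plane $\{\sigma\ge s_0,\ t\in\R\}$. It satisfies $K\le-1$ and
\[
\gamma\gtrsim\sigma^{-2}d\sigma^2+dt^2.
\]
Near $\sigma=s_0$ it has the form $dy^2+G(y)^2dt^2$, where $y$ is arc length and $G''\ge2G$.

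Continue $G$ to $y=-\infty$ by solving $G''=VG$ with a smooth $V\ge1$. We take $V$ so large on a short interval that $G'$ becomes negative while $G$ is still positive. Then $G$ is bounded below by a positive constant. The result is a complete metric on $\R^2$ with $K\le-1$.

\textbf{Step 4: The solution.} By Lemma~\ref{design}, $\phi(t,x)=(t,z=|x|^2)$ is a smooth wave map for $t<0$ and $r<e^{-s_0}$. The point $\phi(t,0)$ has $\sigma=M(t)$, so it leaves every compact set as $t\to0$.

For $t=-\tau$ and $r\asymp\tau$ we are in the outer region. There $m=1/s\to0$, and $r|\nabla_{t,r}\phi|\lesssim1/s\to0$ by \eqref{outer}. Lemma~\ref{trunc} and a translation in time complete the proof.\qed

\section{Blow-up near the threshold}\label{sec:sharp}

This section contains the proof of Theorem~\ref{sharp}. Let $\delta>0$ be small. For $0<t<\pi$ put
\[
\e=\delta\sin t,\qquad L=2/\e^2,\qquad\sigma_1=\sqrt{\log(1/\e)}.
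\]
The function $M$ will satisfy $M=L+o(1)$, so tame and negligible may be read with respect to $L$. Here $o(1)$ refers to $\delta\to0$.

\subsection{Step 1: A linear wave}

Let $Y(r)$ be the solution of $Y''+Y'/r+Y=0$ with $Y=s+O(r^2s)$ as $r\to0$. This expansion may be differentiated. Fix $r_0<1$ so that $Y'<0$ on $(0,r_0]$, and put
\[
\psi(t,r)=\e(t)Y(r).
\]
For $0<r<r_0$, the map $(t,r)\mapsto(\psi,t)$ is a wave map into the Euclidean plane. By Lemma~\ref{design}(i), $d\psi^2+dt^2=\gamma[m^\flat]$, where
\begin{equation}\label{flat}
m^\flat=1+\frac{\e^2}2rYY'+\frac12\int_0^r(1+\delta^2Y^2)\,r'\,dr'=1-\frac{\e^2s}2+O(r^2s^2).
\end{equation}
Any additive constant would do in \eqref{flat}. The constant $1$ fixes the concentrated energy.

\subsection{Step 2: The outer half of the neck}

Fix a smooth nondecreasing $\chi$ which vanishes on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and is positive and convex just to the right of $0$. Then $\chi''\ge-C\chi$. Define
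\begin{gather*}
H=\e^4e^{\e^2s^2},\qquad h(t,s)=\chi(\psi-\sigma_1)\big(1-\chi(s-L)\big)H,\\
n(t,s)=\int_{\log(1/r_0)}^s(s-s')e^{-2s'}h(t,s')\,ds'.
\end{gather*}
Thus $r^{-2}n_{ss}=h$. In the region $s\le L/2+1$, consider $m=m^\flat+n$. Where $\psi\le\sigma_1$ we have $n=0$, and the metric is Euclidean.

Where $\psi\ge\sigma_1$ we have $s\gtrsim1/\e$. Hence $r$ and $\psi-\e s$ are negligible. Since
\begin{equation}\label{nss}
e^{-2s}H=\e^4\exp\big(-2s(L-s)/L\big),
\end{equation}
the function $n$ is also negligible in this region. By \eqref{gs},
\[
\gamma[m]=d\psi^2+g^2dt^2+R,\qquad g^2=1+h.
\]
The coefficients of $R$ are combinations of first and second derivatives of $n$, with tame coefficients. We apply Lemma~\ref{gauss} in the coordinates $(\psi,t)$, with $B\equiv1$.

Suppose first that $\psi\ge\sigma_1+1$. Then $h=\e^4e^{\psi^2}$ up to a negligible relative error, and $y:=h/(1+h)\gtrsim\e^3$. By \eqref{sum},
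\begin{equation}\label{K1}
-K=y(2-y)\psi^2+y+O(\e^{10}),\qquad\text{so}\qquad0<-K\le\psi^2+2.
\end{equation}

Now suppose that $\xi:=\psi-\sigma_1\in[0,1]$. The curvature tends to zero at $\xi=0$, so we need a pointwise bound on the error. Put $\varpi=(\chi+\chi'+|\chi''|)(\xi)$. Here $\e^3\lesssim H\lesssim\e^2$. Since $\psi$ is large and $\chi''\ge-C\chi$,
\[
h_{\psi\psi}=H\big(\chi''+(4+o(1))\psi\chi'+(4+o(1))\psi^2\chi\big)\gtrsim H\varpi,\qquad h_\psi^2\lesssim H^2\psi^2\varpi.
\]
A change of variable in the definition of $n$ gives
\[
n=\int_0^\xi k(t,\xi,\xi')\chi(\xi')\,d\xi',
\]
where $k$ is negligible and $k(t,\xi,\xi)=0$. As $\chi$ is monotone, every derivative of $n$ of order at most four is $O(\e^j\varpi)$ for all $j$. The last assertion of Lemma~\ref{gauss} now gives
\begin{equation}\label{K2}
-K=\frac{h_{\psi\psi}}{2g^2}-\frac{h_\psi^2}{4g^4}+O(\e^{10}\varpi)\in[0,1].
\end{equation}

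\subsection{Step 3: The inner half of the neck and the axis}

For $S\ge L/3$, put
\[
\mu(t,S)=1-\tfrac12\e^2S+n(t,S).
\]
By \eqref{nss}, $n(t,L)=O(\e^4)$, and the $S$-derivatives of $n$ are $O(\e^4)$ in this range. So $\mu_S=-\frac12\e^2(1+O(\e^2))$, and $\mu(t,\cdot)$ has a unique zero
\[
M(t)=L+O(\e^2).
\]
The function $\mu_S$ is tame, and so is $M$, by implicit differentiation. We use this $M$ in \eqref{S}. Formula \eqref{Bg} gives
\[
B=\e\big(1+O(\e^2)\big),\qquad g^2=B^2e^{4S-2M}+h(t,S),
\]
and the $S$-derivatives of $\log B$ are $O(\e^2)$.

For $S\ge L$, the ratio of the second term of $g^2$ to the first is $O(\e^2)$, together with its $S$-derivatives. For $S\le L$, that ratio is comparable to
\[
\e^2\exp\big(2(L-S)^2/L\big).
\]
In this latter range the two terms have the form $e^{2\ell_i}$, where $\ell_1$ and $\ell_2$ have $S$-derivatives $2+o(1)$ and $2S/L$, and second $S$-derivatives $o(1)$. If $L-S\le L^{2/3}$, the two slopes agree up to $o(1)$. If $L-S\ge L^{2/3}$, the first term has weight $o(1)$ in \eqref{sum}. In all cases,
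\[
g_{SS}/g=\big(2\min(S,L)/L\big)^2+o(1).
\]
We also see that $g\ge e^{cM}$ and that $\nabla\log g$ is tame. Lemmas~\ref{cap} and \ref{gauss} yield
\begin{equation}\label{K3}
-K=(1+o(1))\big(\e\min(S,L)\big)^2.
\end{equation}

\subsection{Step 4: Conclusion of the proof of Theorem~\ref{sharp}}

On the strip $L/2\le s\le L/2+1$, interpolate between $m^\flat+n$ and $\mu(t,S)$ with the cutoff $\chi(s-L/2)$. Here $\lambda^2r^{-2}\asymp r^2$. By \eqref{flat} and \eqref{S}, the two functions differ by $r^2$ times a tame function.

By \eqref{gs}, the interpolation changes the $dt^2$ coefficient of the metric of Step 3 by a tame function, and the other coefficients by negligible ones. Since $g\ge e^{cM}$, the change is negligible in the coframe $(dS,g\,dt)$. Hence \eqref{K3} holds on the strip.

With the same cutoff, interpolate between $\psi$ and $\e S$ to obtain a function $\sigma$. The map $(t,z)\mapsto(\sigma,t)$ is a diffeomorphism
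\[
\{0<t<\pi,\ -\lambda^2<z<r_0^2\}\longrightarrow\{0<t<\pi,\ \sigma>\e Y(r_0)\}.
\]
Our metric equals $d\sigma^2+dt^2$ for $\sigma\le\sigma_1(t)$, and $\sigma_1(t)\to\infty$ at both ends of $(0,\pi)$. Extending it by the Euclidean metric therefore gives a smooth metric $\gamma$ on $\R^2$.

In the inner region $\e\,dS=d\sigma-\e_tS\,dt$, and $S/g=o(1)$. So $\gamma\ge(1-o(1))(d\sigma^2+dt^2)$ everywhere. In particular $\gamma$ is complete, and $|\sigma|\le(1+o(1))\dist(\cdot,0)$. The curvature vanishes unless $\sigma\ge\sigma_1$, which is large. By \eqref{K1}, \eqref{K2} and \eqref{K3},
\[
-(1+o(1))\dist(\cdot,0)^2\le K\le0.
\]
We fix $\delta$ so that this $o(1)$ is at most $\eta$.

By Lemma~\ref{design}, $\phi(t,x)=(t,z=|x|^2)$ is a smooth wave map on $(0,\pi)\times\{r<r_0\}$. On the axis $\sigma=\e M\sim2/\e$, which tends to infinity as $t\to\pi$. For $t=\pi-\tau$ and $r\asymp\tau$, with $\tau$ small, $\phi$ is the linear wave of Step 1. There $|\nabla_{t,r}\phi|\lesssim\log(1/\tau)$, and $m=m^\flat\to1$ by \eqref{flat}.

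Lemma~\ref{trunc} gives admissible solutions with $E_{\mathrm{conc}}=2\pi$ and with energy tending to $2\pi$.\qed

\section{Higher dimensions}\label{sec:high}

We prove Theorem~\ref{high}. Let $\alpha>0$ be small. For $t<0$ put
\[
z=r^2,\qquad y=\alpha^2t^2+z,\qquad q=z/y,\qquad m=r^d/y.
\]
Formula \eqref{gm} becomes
\[
\gamma[m]=\frac{A_1}{(d-1)y}\,dt^2-\frac{2\alpha^2t}{y^2}\,dt\,dz+\frac{A_2}{4(d-1)y^2}\,dz^2,
\]
where
\begin{align*}
A_1&=(d-2q)(2d-2-2q)-4q(1-q)-\alpha^2q(6-8q),\\
A_2&=2d+4-8q+\alpha^2(6-8q).
\end{align*}
The determinant is
\[
\frac1{4y^3}\Big(\frac{A_1A_2}{(d-1)^2}-4\alpha^2(1-q)\Big).
\]
For $d\ge3$ and $0\le q\le1$, we have $A_1\ge1-O(\alpha^2)$ and $A_2\ge2-O(\alpha^2)$. Hence, for small $\alpha$ and some $\beta>0$, the tensor $\gamma[m]$ is smooth and positive definite near
\[
\Omega=\{t<0,\ -\beta t^2\le z\le4t^2\}.
\]

The metric is invariant under $(t,z)\mapsto(2t,4z)$, and the quotient of $\Omega$ by this map is a compact annulus. Embed the annulus in the given closed surface and extend the metric smoothly. By Lemma~\ref{design}, the projection of $(t,|x|^2)$ is a smooth wave map for $r<2|t|$.

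Take its data at $t=-1$, and cut them off outside $r\le3/2$ as in the proof of Lemma~\ref{trunc}. The resulting admissible solution agrees with this map in $r\le|t|$ for as long as it exists. On the axis,
\[
|\phi_t(t,0)|^2=\frac{2d}{\alpha^2t^2}.
\]
The solution therefore blows up no later than $t=0$.\qed

\end{document}
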